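# Long-Range Spiral Order in Dual-Species Mott Insulating Spinor Lattice Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two coupled spin-1/2 chains that describe a one-dimensional Mott insulator of two bosonic species. Only one species feels a synthetic flux and a transverse field. Simulations of finite chains have indicated that spin exchange induces a spiral in the other species. We prove that both species have true long-range spiral order in the thermodynamic limit, on an open set of parameters near the isotropic ferromagnetic point. A weak field $h$ locks the first species into a period-four spiral of almost saturated amplitude. The second species acquires a Bragg peak, and no minimum ratio of inter-species to intra-species exchange is needed as $h\to0$. For flux $2\phi=\pi/2+\kappa h^2$, the locking window is $|\kappa-\frac12|<\sqrt{10}/(2\pi)$, and this constant is sharp. The window contains $\phi=\pi/4$ because $\pi^2<10$. The proof is a variational domain-wall argument that does not use a spectral gap.

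## I. Introduction

Superexchange turns a two-component bosonic Mott insulator into an XXZ magnet [1]. Raman-assisted tunneling adds a Dzyaloshinskii–Moriya (DM) interaction and a transverse field. For a single chain, the matrix-product calculations of Zhang, Ke and Lee found long-range spiral correlations once the field is switched on [2].

Mixtures allow such effects to pass from one species to another. In superfluids, spin exchange can transfer spin-orbit coupling [3]. Li, Pan, Yang and Zheng carried this idea into the Mott regime [4]. They derived a two-chain spin model and simulated 160 sites at $\phi=\pi/4$. Their central finding is that the flux-free species inherits the spiral of the Raman-dressed species.

These calculations leave open whether either species is ordered on the infinite chain. At zero field the in-plane correlations of one chain decay as $r^{-\arccos(\Delta_A)/\pi}$ [5], which is hard to distinguish from a constant when the anisotropy $\Delta_A$ is near one. Commensurate locking offers a route to true order. It is well known in classical models [6], and field-induced locking of easy-plane helimagnets, including period four, was recently analysed in Ref. [7]. The usual rigorous tools do not cover the spin-1/2 problem. Quantum Pirogov–Sinai theory perturbs a gapped classical model [8], and the quantum Peierls argument of Yin and Lucas needs a macroscopic energy barrier [9]. Here the unperturbed chain is gapless, and a domain wall costs only an energy of order $h^2$.

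In this work we prove long-range spiral order of both species in the model of Ref. [4]. We also bound the induced amplitude from below and determine the locking window. To our knowledge, spiral order had not been proved even for the single chain of Ref. [2].

Section II introduces the model and transforms away the oscillating field. Section III states and proves the result. Section IV summarizes it and describes its limits.

## II. Two-species spin model and dressed Hamiltonian

Let $\mathbf S_j$ and $\mathbf T_j$ be the spins of species $A$ and $B$ on a ring of $L$ sites. Put $\chi_j=(\mathbf S_j\times\mathbf S_{j+1})^z$. The Hamiltonian of Ref. [4], multiplied by $\lambda_A$, is $H=H_A+H_B+H_{AB}$ with

$$
\begin{aligned}
H_A&=-\sum_j\big[\cos2\phi\,(S^x_jS^x_{j+1}+S^y_jS^y_{j+1})+\sin2\phi\,\chi_j+\Delta_AS^z_jS^z_{j+1}+hS^x_j\big],\\
H_B&=-K\sum_j\big(T^x_jT^x_{j+1}+T^y_jT^y_{j+1}+\Delta_BT^z_jT^z_{j+1}\big),\\
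H_{AB}&=J\sum_j\big(S^x_jT^x_j+S^y_jT^y_j\big).
\end{aligned}\tag{1}
$$

In the notation of that paper, $\Delta_{A,B}=2\lambda_{A,B}-1$, $h=\lambda_Ah_{x,A}$, $J=\lambda_AJ_{AB}$ and $K=\beta\lambda_A/\lambda_B$, where $\beta,\lambda_B>0$. We consider

$$
2\phi=\frac\pi2+\kappa h^2,\qquad \lambda_A=1-\frac{h^2}4-\frac{ah^4}2,\qquad |\kappa|,|a|\le\Lambda,\qquad |J|,\,K,\,K|\Delta_B|\le\Lambda h^4, \tag{2}
$$

for an arbitrary fixed $\Lambda$. We write $\eta=h^2$, $\xi=\lceil1/\eta\rceil$ and $d=\frac12-\kappa$.

An auxiliary integer $R$ appears below. The symbol $o(1)$ denotes a quantity that vanishes, uniformly in the parameters, when $L\to\infty$, $h\to0$ and $R\to\infty$ in this order. Positive constants $c,C$ are independent of $L,h,R$. Constants $C_R$ may depend on $R$.

### A. Rotating frame

Unless stated otherwise we use the frame $S_j^+\to e^{i\pi j/2}S_j^+$, $T_j^+\to e^{i\pi j/2}T_j^+$. It is defined globally if $4\mid L$, and on any arc otherwise. A translation of the original lattice becomes a translation combined with a rotation by $\pi/2$. All sums of local terms below respect this symmetry.

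Let $e_B(J)$ be the ground-state energy per site of $H_B+\frac J2\sum_jT_j^x$ in this frame. It describes chain $B$ alone in a static spiral field. The function $e_B$ is even, concave and $\frac14$-Lipschitz. Cutting a bond costs $O(\eta^2)$, so an open segment of $N$ sites has ground energy $Ne_B(J)+O(\eta^2)$.

For chain $A$, define the singlet projectors $p_{ij}=\frac14-\mathbf S_i\cdot\mathbf S_j$ and $p_j=p_{j,j+1}$. For an arc $I$, let $P_I$ be the sum of $p_j$ over its bonds, and let $\Pi_I$ project onto its fully symmetric states. Then

$$
p_{ij}\le4|I|P_I\quad(i,j\in I),\qquad p_{jl}\le8(p_{ji}+p_{il}),\qquad 1-\Pi_I\le4|I|^2P_I. \tag{3}
$$

Indeed, a transposition is a product of transpositions along a path, each used at most twice. The triangle and Cauchy–Schwarz inequalities then give the first two bounds. The third follows from $\sum_{i<j}p_{ij}\ge\frac{|I|}2(1-\Pi_I)$.

Let $|\mathbf n\rangle$ be the product state with all $A$ spins along the unit vector $\mathbf n$, whose azimuth is $\theta$. The *symbol* of an operator is $O(\mathbf n)=\langle\mathbf n|O|\mathbf n\rangle$. We call an operator on an arc $Z$ *linear* if its symbol vanishes, which is equivalent to $\Pi_ZO\Pi_Z=0$. We call it *quadratic* if $O\Pi_Z=\Pi_ZO=0$. By (3), their expectations are bounded by constant multiples of $\langle P_Z\rangle^{1/2}$ and $\langle P_Z\rangle$, respectively.

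The *mean symbol* of $\sum_jO_j$ is the average of $O_j(\mathbf n)$ over four consecutive $j$. By adding a telescoping sum, we can give every term this same symbol.

### B. Removing the oscillating field

We use a local Schrieffer–Wolff transformation [10], organized around an exact sum of squares.

**Lemma 1.** For each $R$ and small $h$, there are a constant $e_0$ and a unitary $U$ on chain $A$, with $\|U^\dagger\mathbf S_jU-\mathbf S_j\|\le C_Rh$, such that $H'=U^\dagger HU-e_0L$ equals

$$
H'=\sum_j\big[p_j+\eta d\,\chi_j+hN_j+\eta q_j+h^3O_j+\eta^2v_j\big]+H_B+H_{AB}-e_B(J)L+\sum_Z\mathcal R_Z. \tag{4}
$$

The operators in brackets have range and norm at most $C_R$, and:

- $N_j$ is quadratic and $O_j$ is linear.
- $q_j$ is odd under the exchange of sites $j,j+1$, and $\|q_j\|\le C/R$.
- The remainder is a sum over arcs, with $\sum_{Z\ni j}e^{|Z|}\|\mathcal R_Z\|\le C_Rh^5$.
- $v_j$ has symbol $v(\mathbf n)+O(1/R)$, where $v$ is a polynomial satisfying

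$$
\Big|v(\mathbf n)-\frac5{64}\cos^22\theta-\frac a4n_z^2\Big|\le C(1+\kappa^2)\,n_z^2 \tag{5}
$$

with an absolute constant $C$.

In the original frame $H'$ is translation invariant for every $L$. Its terms of range below $L/2$ do not depend on $L$.

*Proof.* Set $\mathbf f_j=(\cos\frac{\pi j}2,-\sin\frac{\pi j}2,0)$, $V=-\sum_j\mathbf f_j\cdot\mathbf S_j$ and $H_z=\sum_jS^z_jS^z_{j+1}$. Up to a constant and local terms of order $h^6$,

$$
H_A=\sum_jp_j+hV+\frac{h^2}2H_z-\kappa h^2\sum_j\chi_j+h^4\Big[aH_z+\frac{\kappa^2}2\sum_j(S^x_jS^x_{j+1}+S^y_jS^y_{j+1})\Big]. \tag{6}
$$

*Sum of squares.* Let $\partial_jO$ be the part of $O$ that is odd under the exchange of $j$ and $j+1$. With $\Pi$ the symmetric projector of the whole ring,

$$
\partial_jO=p_j\,\partial_jO+\partial_jO\,p_j,\qquad p_jO\Pi=p_j\,\partial_jO\,\Pi .
$$

Define $\mathbf D_j=\mathbf S_{j+1}-\mathbf S_j$, $\mathbf y_j=\frac12(\mathbf f_j-\mathbf f_{j+1})$, $s(\mathbf u,\mathbf v)=\frac12(u^xv^y+u^yv^x)$ and $Y=\sum_j(-1)^js(\mathbf S_j,\mathbf S_{j+1})$. Then

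$$
\partial_jV=\mathbf y_j\cdot\mathbf D_j,\qquad \partial_jY=\tfrac12(-1)^{j+1}s(\mathbf D_j,\mathbf S_{j+2}-\mathbf S_{j-1})\equiv\mathbf w_j\cdot\mathbf D_j .
$$

Summing gives $\sum_j\partial_jV=V$ and $\sum_j\partial_jY=Y$. Since $\mathbf y_j=\pm\frac12(1,(-1)^j,0)$,

$$
\partial_jV\,p_j\,\partial_jV=\tfrac14-2(\mathbf y_j\cdot\mathbf S_j)(\mathbf y_j\cdot\mathbf S_{j+1})-\tfrac12p_j=\tfrac18+\tfrac12S_j^zS^z_{j+1}-(-1)^js(\mathbf S_j,\mathbf S_{j+1}).
$$

With $\Theta_j=p_j(1+h\,\partial_jV+h^2\partial_jY)$ we obtain the exact identity

$$
\sum_jp_j+hV+\frac{h^2}2H_z+\frac{h^2L}8=\sum_j\Big[\Theta_j^\dagger\Theta_j-h^3(\partial_jV\,p_j\,\partial_jY+\text{H.c.})-h^4\,\partial_jY\,p_j\,\partial_jY\Big]. \tag{7}
$$

*The unitary.* The anti-Hermitian operator $G_1=\sum_j[\partial_jV,p_j]$ satisfies $G_1\Pi=-V\Pi$. Hence $\Xi=\frac12[V,G_1]$ has mean symbol $-\langle\mathbf n|V^2|\mathbf n\rangle/L=-(1+n_z^2)/8$. So does

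$$
\bar\Xi=-\frac18\sum_j\Big(1+\frac4R\sum_{r=1}^RS_j^zS^z_{j+r}\Big).
$$

We can therefore write $Y+\Xi-\bar\Xi=\sum_jo_j$ with linear Hermitian terms $o_j$ on arcs $Z_j$. Put $G_2=\sum_j[\Pi_{Z_j},o_j]$, so that $G_2\Pi=-(Y+\Xi-\bar\Xi)\Pi$. For $U=\exp(hG_1+h^2G_2)$, the expansion in $h$ begins

$$
U\Pi=\big[1-hV+h^2(\tfrac12V^2-Y+\bar\Xi)+\cdots\big]\Pi .
$$

The terms of order $1$ and $h$ in $\Theta_jU\Pi$ vanish. At order $h^2$ we use

$$
p_j\big(\tfrac12V^2-\partial_jV\,V\big)\Pi=\tfrac12p_j[V-\partial_jV,\partial_jV]\Pi=-\tfrac i4p_jD_j^z\Pi=\tfrac12p_j\chi_j\Pi .
$$

Set $q_j=\partial_j\bar\Xi$, which has norm $O(1/R)$, and $b_j=p_j(\frac12\chi_j+q_j)$. We have shown that

$$
U^\dagger\Theta_jU=p_j+h\Gamma_1+h^2(\Gamma_2+b_j)+\cdots ,
$$

where the local operators $\Gamma_1,\Gamma_2$ annihilate symmetric states. Through order $h^2$, the operator $U^\dagger\Theta_j^\dagger\Theta_jU$ is thus $p_j+\eta(\frac12\chi_j+q_j)$ plus a quadratic term of order $h$. Its third-order coefficient has zero symbol. Its fourth-order coefficient has symbol $\|b_j|\mathbf n\rangle\|^2=(1-n_z^2)/32+O(1/R)$.

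The other third-order terms have zero mean symbol, because $\mathbf w_j(\mathbf n)=0$ and $\sum_j\chi_j\Pi=0$.

*Fourth order.* The term $-\kappa h^2\sum_j\chi_j$ contributes only through its double commutator with $G_1$. This is of degree two in the $\mathbf f_j$, so it contains harmonics $e^{im\theta}$ with $|m|\le2$. Mean symbols are invariant under $\theta\to\theta+\pi/2$, so this contribution does not depend on $\theta$. Neither does the last bracket of (6).

It remains to evaluate the last two terms of (7). Take $n_z=0$ and put $\boldsymbol\tau=\hat z\times\mathbf n$. Then

$$
s(\boldsymbol\tau,\boldsymbol\tau)=-\tfrac12\sin2\theta,\qquad (\mathbf y_j\cdot\boldsymbol\tau)^2=\tfrac14\big[1-(-1)^j\sin2\theta\big].
$$

For any real vector $\mathbf u$ and any $\mathbf n$,

$$
\|p_j\,\mathbf u\cdot\mathbf D_j|\mathbf n\rangle\|^2=\tfrac12|\mathbf u\times\mathbf n|^2. \tag{8}
$$

To first order, $U$ turns spin $j$ in the plane by the angle $h\,\mathbf f_j\cdot\boldsymbol\tau$. This gives $\langle\mathbf w_j\rangle\cdot\boldsymbol\tau=\frac h4(-1)^{j+1}(\mathbf y_j\cdot\boldsymbol\tau)\sin2\theta$. The $h^3$ term of (7) has expectation $-h^3(\mathbf y_j\cdot\boldsymbol\tau)\langle\mathbf w_j\rangle\cdot\boldsymbol\tau$, whose mean is $-\frac{h^4}{16}\sin^22\theta$. The last term gives $-\frac{h^4}2\|\mathbf w_j\cdot\boldsymbol\tau|\mathbf n\rangle\|^2=-\frac{h^4}{64}\sin^22\theta$. Their sum is $\frac5{64}h^4\cos^22\theta$ plus a constant.

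The operators in (6) and (7), and $G_1$, are invariant under the antiunitary map that fixes $S^x,S^y$ and reverses $S^z$. The $R$-independent symbols above are therefore polynomials even in $n_z$. This proves (5).

Finally, the $m$th commutator term in the expansion of a conjugated local operator has range at most $C_R(m+1)$ and norm at most $(C_Rh)^m$. This gives the remainder bound and the bound on $U^\dagger\mathbf S_jU$. All rearrangements were telescoping sums, so they hold in the original frame for every $L$. ∎

## III. Spiral order tuned by flux and spin exchange

In the rotating frame, define the spiral amplitudes

$$
\mathbf m=\frac2L\sum_j\mathbf S_j,\qquad\mathbf t=\frac2L\sum_j\mathbf T_j .
$$

A perfect spiral has $m_x^2+m_y^2\to1$. In the original frame, define the correlation function and structure factors

$$
\mathcal G(r)=\frac1L\sum_j\langle S_j^-S^+_{j+r}\rangle,\qquad S^B_\alpha(q)=\frac1L\sum_{j,l}e^{iq(j-l)}\langle T_j^\alpha T_l^\alpha\rangle .
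$$

For $J\ne0$, let

$$
\mu=\frac{4\,[e_B(0)-e_B(J)]}{|J|}. \tag{9}
$$

This number depends only on $J/K$ and $\lambda_B$.

**Theorem.** Let $\mathcal K$ be a compact subset of the window

$$
\Big|\kappa-\frac12\Big|<\frac{\sqrt{10}}{2\pi}. \tag{10}
$$

There is an $a_0$ such that, for every $\Lambda$ and $\varepsilon>0$, there is an $h_0>0$ with the following property. Assume (2) with $\kappa\in\mathcal K$, $a\ge a_0$ and $0<h<h_0$. Then, for all sufficiently large $L$ divisible by four, every ground state of (1) satisfies:

**(i)** Species $A$ has long-range spiral order:

$$
\langle(2m_x^2-1)^2\rangle+\langle(2m_y^2-1)^2\rangle\le\varepsilon, \tag{11}
$$

$$
\big|\mathcal G(r)-\tfrac14e^{i\pi r/2}\big|\le\varepsilon\qquad\text{for all }0<r<L. \tag{12}
$$

**(ii)** If $J\neq0$, species $B$ has long-range order locked to that of $A$:

$$
-\operatorname{sgn}(J)\langle m_xt_x+m_yt_y\rangle\ge\mu-\varepsilon,\qquad S_x^B(\tfrac\pi2)+S_y^B(\tfrac\pi2)\ge\frac L8(\mu^2-\varepsilon). \tag{13}
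$$

Here $\mu>0$ for every $J/K\ne0$ and every $\lambda_B>0$. Moreover,

$$
\mu\ge1-\frac{K(2+|\Delta_B|)}{|J|},\qquad\text{and}\qquad\mu\ge\max_{0\le x\le1}\Big(x-\frac{K\Delta_B}{|J|}x^2\Big)\ \text{ if }\lambda_B\ge1. \tag{14}
$$

**(iii)** The window is sharp. If instead $\kappa$ is fixed with $|\kappa-\frac12|>\sqrt{10}/(2\pi)$, then for every $\Lambda$ there is an $\varepsilon>0$ for which (11) fails throughout (2), for all small $h$ and large $L$.

The window (10) contains $\kappa=0$, the flux used in Ref. [4]. This depends on the contribution $1/64$ in Lemma 1, which comes from virtual magnon pairs. Without it the half-width would be $\sqrt2/\pi<\frac12$.

The proof has three stages. We bound the energy of a segment from below, show that removing a domain wall lowers the energy, and show that a wall can be located at a smaller energy cost, however long the ring is.

### A. Energy of a spiral segment

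We first need a measurement of the local spin direction. On a set $\Omega$ of $k$ sites of chain $A$, measure the total spin $S$ and then its coherent-state direction. The corresponding positive operator-valued measure is

$$
M_\Omega(d\mathbf n)=\bigoplus_S(2S+1)|S,\mathbf n\rangle\langle S,\mathbf n|\,d\mathbf n\ \ge\ (k+1)|\mathbf n\rangle\langle\mathbf n|_\Omega\,d\mathbf n ,
$$

where $d\mathbf n$ is the normalized area and the sum includes multiplicities. It obeys $\int\mathbf n\,M_\Omega=\mathbf S_\Omega/(S+1)$ [11]. Put $\nu_j(\mathbf n)=\frac12-\mathbf n\cdot\mathbf S_j$. For $j\notin\Omega$,

$$
\int M_\Omega(d\mathbf n)\,\nu_j(\mathbf n)\le\frac2k+\frac4k\sum_{i\in\Omega}p_{ij}. \tag{15}
$$

To check this, note that $\mathbf S_j\cdot\mathbf S_\Omega$ equals $S/2$ or $-(S+1)/2$. In the first case (15) reads $\frac1{2(S+1)}\le\frac2k+1-\frac{2S}k$, which holds both for $S\ge k/4$ and for $S<k/4$. In the second case the left side is $1$ and the right side exceeds $1$.

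Let $O$ act on a set $Z$ of $A$ spins outside $\Omega$, and possibly on $B$ spins. The compression of $O-O(\mathbf n)$ to $|\mathbf n\rangle_Z$ vanishes. Cauchy–Schwarz therefore gives

$$
\Big|\langle O\rangle-\int\langle M_\Omega(d\mathbf n)\,O(\mathbf n)\rangle\Big|\le C\|O\|\Big(\sum_{j\in Z}\int\langle M_\Omega\,\nu_j\rangle\Big)^{1/2}. \tag{16}
$$

From now on, divide arcs into *blocks* of $k=\lfloor h^{-11/10}\rfloor$ sites. This choice ensures

$$
k^{-2}=o(\eta),\qquad\eta k=o(1),\qquad C_R\,\eta^{5/3}k^3=o(1). \tag{17}
$$

Call the four directions $(\pm1,\pm1,0)/\sqrt2$ the *minima*, and let $\rho(\mathbf n)$ be the distance to the nearest one. For a block $\alpha$ and an arc $I$ made of blocks, define

$$
Q_\alpha=\int\rho(\mathbf n)^2M_\alpha(d\mathbf n),\qquad\mathcal E_I=P_I+\eta^2k\sum_{\alpha\subset I}Q_\alpha .
$$

Let $H'_I$ be the sum of the terms of (4) supported in $I$, including $-e_B(J)|I|$.

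**Lemma 2.** Let $\kappa\in\mathcal K$ and $a\ge a_0$, with $a_0$ large enough. Let $|I|/\xi$ stay bounded. Suppose the $A$ spins in the two end blocks of $I$ are in the states $|\mathbf n\rangle$ and $|\mathbf n'\rangle$. Then

$$
\langle H'_I\rangle\ge c\langle\mathcal E_I\rangle-C\eta\,[\rho(\mathbf n)+\rho(\mathbf n')]-o(\eta), \tag{18}
$$

where $c$ and $C$ do not depend on the bound on $|I|/\xi$.

*Proof.* Call an error negligible if it is $o(1)(\langle P_I\rangle+\eta^2|I|)+o(\eta)$. The terms $hN_j$, $\eta q_j$, $h^3O_j$ and $\mathcal R_Z$ have negligible sums. For example, $h^3|\langle O_j\rangle|\le C_Rh(\langle P_Z\rangle+\eta^2)$.

We treat the chiral term by an operator version of Bogomolny's completion of the square [12]. For a polynomial $F(\mathbf n)$ and a set $Z$ of $r$ sites, define $\hat F_Z$ as follows. Replace the factors of each monomial by Pauli matrices on distinct sites of $Z$, and average over all placements. If $|Z'|=r-1$ and $i,i+1\notin Z'$, then

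$$
\hat F_{Z'\cup\{i+1\}}-\hat F_{Z'\cup\{i\}}=\frac2r\,\widehat{\nabla F}_{Z'}\cdot\mathbf D_i .
$$

Move a set of $r$ consecutive sites from one end of $I$ to the other, shifting one element at a time. Summing the differences gives

$$
F(\mathbf n')-F(\mathbf n)=2\sum_i\langle\mathbf A_i\cdot\mathbf D_i\rangle .
$$

Bonds within distance $r$ of the ends contribute zero. For the other bonds, $\mathbf A_i$ is an average of $r$ operators $\widehat{\nabla F}_{Z'}$, none acting on $i$ or $i+1$. On a coherent product state, $\mathbf A_i$ acts as the number $\nabla F$ up to an error of norm $O(r^{-1/2})$.

The operator $\tilde\chi_i=d\chi_i-2\mathbf A_i\cdot\mathbf D_i$ is odd under the exchange of $i,i+1$. Hence, for $0<\zeta<1$,

$$
\eta\tilde\chi_i\ge-\zeta p_i-\frac{\eta^2}\zeta\,\tilde\chi_ip_i\tilde\chi_i . \tag{19}
$$

We have $\chi_i|\mathbf n\rangle=\frac12(\hat z\times\mathbf n)\cdot\mathbf D_i|\mathbf n\rangle$. By (8), the symbol of $\tilde\chi_ip_i\tilde\chi_i$ is $\frac12w^2+O(r^{-1/2})$, where

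$$
w(\mathbf n)=\Big|\frac d2\,\hat z\times\mathbf n-2\nabla_{S^2}F\Big| .
$$

Near the equator, let $F$ depend only on $\theta$, with

$$
2\,\partial_\theta F=\frac d2-\frac{\pi d}4|\cos2\theta|,\qquad F(\pi/4)=0 .
$$

This function has period $\pi/2$. Cut it off smoothly near the poles. Then $|F|\le C\rho$ and $w\le\frac{\pi|d|}4|\cos2\theta|+C|n_z|$. Condition (10) is exactly $\pi^2d^2/32<5/64$. By (5), we can choose $\zeta<1$ and $a_0$, depending only on $\mathcal K$, so that

$$
v-\frac{w^2}{2\zeta}\ge c\rho^2. \tag{20}
$$

This $F$ is $C^1$. We approximate it in $C^1$ by a polynomial and take $r$ large, both independently of $h$. The resulting errors are arbitrarily small multiples of $\eta^2|I|+\eta$.

Now replace $v_j$, $\tilde\chi_jp_j\tilde\chi_j$ and the terms of $H_{AB}$ by their symbols, using (16). For a term starting in block $\alpha$, measure block $\alpha+2$, or $\alpha-2$ near the right end. By (3) and (15), the total error is at most a constant, depending on $R$, $F$ and $r$, times

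$$
\eta^2|I|^{1/2}\big(|I|/k+k^2\langle P_I\rangle\big)^{1/2}.
$$

This is negligible by (17).

For each measured direction, the $B$ spins of a block have energy at least $k\,e_B(J\sqrt{1-n_z^2})-C\eta^2\ge k\,e_B(J)-C\eta^2$. The $B$ bonds between blocks are negligible, and so are the $Q_\alpha$ terms of a bounded number of blocks. Equations (19) and (20) now give (18). ∎

### B. Removal of a domain wall

The four minima are translates of one another in the original frame, so removing a wall changes the length of the ring. Let $4\mid L$. Among the lengths $L,\dots,L+3$, let $L_*$ minimize the ground energy of $H'$, and call this energy $E_*$.

For an arc $I$, let $s_I$ be the average of $2S_j^x$ over $I$, and put $W_I=(2s_I^2-1)^2$. Everything below also holds with $y$ in place of $x$.

**Lemma 3.** There is a $c_1>0$ such that, on the ring of length $L_*$, every arc $I_0$ with $\xi\le|I_0|\le2\xi$ satisfies

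$$
H'-E_*\ge c_1\eta\,W_{I_0}-o(\eta). \tag{21}
$$

*Proof.* Center $I_0$ at the origin and write $W=W_{I_0}$. For every $\mathbf n$,

$$
W\le32\rho(\mathbf n)^2+32(s_{I_0}-n_x)^2,\qquad(s_{I_0}-n_x)^2\le\frac2{|I_0|}+\frac4{|I_0|}\sum_{j\in I_0}\nu_j(\mathbf n).
$$

The second bound follows by summing over all three components and using the maximal value of the total spin. Integrate against $M_\alpha$ and average over the blocks in $[2\xi,3\xi]$. By (3) and (15), we obtain $\eta W\le C\mathcal E_I+o(\eta)$ whenever $I\supset[-3\xi,3\xi]$. Fix $c_1\le1$ so that

$$
c_1\eta W\le\tfrac c2\,\mathcal E_I+o(\eta), \tag{22}
$$

with $c$ from (18). Let $\psi$ be a ground state of $\tilde H=H'-c_1\eta W$, with energy $\tilde E\le E_*$. We must show that $E_*-\tilde E=o(\eta)$.

*Step 1: a rough local bound.* Let $g(x)=\langle P_{[-x,x]}\rangle_\psi$ and $k'=\lceil\eta^{-2/3}\rceil$. Take $2\xi\le x\le L/4$. Measure the direction of the $k'$ spins at each end of $[-x,x]$. Replace the $A$ spins of this arc by a product state that follows the measured directions on those end sites and interpolates uniformly between them.

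The bracketed terms of (4) inside the arc had energy at least $\frac12g(x)-C_R\eta^2x$. They now have energy at most $C_R\eta^2x$. The bracketed terms crossing an end are bounded by $C_R(\sum p_i+\eta^2)$, summed over nearby bonds. After the replacement we estimate them by $p_i\le\nu_i+\nu_{i+1}$, (3) and (15). All other terms of $\tilde H$ change by at most $C_R\eta^2x$.

The energy cannot decrease, so

$$
g(x)\le C_R\big\{1/k'+\eta^2x+k'[g(x+2k')-g(x-2k')]\big\}.
$$

We apply the hole-filling iteration [13]. Averaging over $y\le x\le2y$ gives

$$
g(y)\le C_R(1/k'+\eta^2y)+C_R\frac{k'^2}y\,g(3y).
$$

For $y\ge y_0=\lceil9C_Rk'^2\rceil$ the last coefficient is at most $1/9$. Iterate up to $y$ of order $L$ and use $g(y)\le2y$. For large $L$ this yields

$$
g(y_0)\le C_R\,\eta^{2/3},\qquad y_0\gg\xi. \tag{23}
$$

*Step 2: pinning.* Fix $\ell\ge5$. A *group* consists of four consecutive blocks. Consider the groups at distance between $\ell\xi$ and $2\ell\xi$ from the origin. By (23), on each side at least three quarters of them satisfy $\langle P\rangle_\psi\le C_R\eta^{5/3}k$, where $P$ covers the group and its two neighboring blocks. Call these groups good. By (3) and (17), a good group is fully symmetric with probability $1-o(1)$.

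Choose a good group on each side. On each, define

$$
X(\mathbf n)=\prod_j\big[1-(1-\gamma_j)\nu_j(\mathbf n)\big],
$$

where $\gamma_j=0$ on the two middle blocks and rises linearly to $1$ across the outer blocks. For any set $\Omega$ of $k$ middle sites,

$$
|\mathbf n\rangle\langle\mathbf n|_{\rm group}\le X(\mathbf n)^2\le|\mathbf n\rangle\langle\mathbf n|_\Omega . \tag{24}
$$

Put $\psi_{\mathbf n\mathbf n'}=(k+1)X_{\rm left}(\mathbf n)X_{\rm right}(\mathbf n')\psi$, and write

$$
\langle\!\langle O\rangle\!\rangle=\iint\langle\psi_{\mathbf n\mathbf n'}|O|\psi_{\mathbf n\mathbf n'}\rangle\,d\mathbf n\,d\mathbf n' .
$$

By (24), $\frac14\Pi_{\rm group}\le(k+1)\int X^2d\mathbf n\le1$. Thus, for every block $\alpha$ between the groups,

$$
\tfrac1{17}\le\langle\!\langle1\rangle\!\rangle\le1,\qquad\langle\!\langle Q_\alpha\rangle\!\rangle\ge\tfrac1{16}\langle Q_\alpha\rangle_\psi-o(1). \tag{25}
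$$

We claim that

$$
\langle\!\langle\tilde H-\tilde E\rangle\!\rangle=o(\eta). \tag{26}
$$

For Hermitian $X$, the localization formula [14] reads

$$
\langle X\psi|\tilde H-\tilde E|X\psi\rangle=\big\langle X\tilde HX-\tfrac12\{X^2,\tilde H\}\big\rangle_\psi .
$$

Only terms meeting a group contribute. Those of range above $k$ contribute at most $C_Rk^3e^{-k}$ in total. Every other term, with support $Z$, misses some set $\Omega$ of $k$ middle sites. The factors of $(k+1)X^2d\mathbf n$ outside $Z$ are then bounded by $M_\Omega(d\mathbf n)$, and the other group integrates to at most one.

Consider a bracketed term of (4), and let $X_Z$ be the factor of $X$ on its support. Replace $\gamma_j$ by its value at one site of $Z$. The resulting operator commutes with the $p_i$ in $Z$. It differs from $X_Z$ by an operator of norm at most $C_R/k$ that annihilates $|\mathbf n\rangle_Z$. For $n=0,1,2$ and any vector $\varphi$, it follows that

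$$
\|p_iX_Z^n\varphi\|^2\le2\|p_i\varphi\|^2+\frac{C_R}{k^2}\sum_{j\in Z}\langle\varphi|\nu_j|\varphi\rangle .
$$

Each quadratic term, including $p_i$, therefore contributes at most

$$
C_R\Big\langle P_Z+k^{-2}\sum_{j\in Z}\int M_\Omega\,\nu_j\Big\rangle_\psi .
$$

A linear term has coefficient $O(\eta)$, so it contributes at most the same amount plus $C_R\eta^2$. We bound the remaining terms by twice their norms. By (3) and (15), the total is at most $C_R(\langle P\rangle_\psi+k^{-2}+\eta^2k)$. This is $o(\eta)$ by (17), which proves (26).

*Step 3: replacing the segment.* Let $I$ run from the center of the left group to the center of the right group. In $\psi_{\mathbf n\mathbf n'}$, the $A$ spins of its end blocks are exactly in the states $|\mathbf n\rangle$ and $|\mathbf n'\rangle$. Keep these spins and discard everything else in $I$.

Insert a new segment. Changing its length by one site rotates $\mathbf n'$ by $\pi/2$ in the frame fixed at the left end. We can therefore choose the new ring length in $\{L,\dots,L+3\}$ so that both end directions have the same nearest minimum $\mathbf n_0$.

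Prepare chain $A$ in a product state that turns from each end direction to $\mathbf n_0$ over $\xi$ sites and is constant in between. Prepare chain $B$ in its open-segment ground state for the field $J\mathbf n_0/2$.

In the turning regions, $p_j$, $\eta d\chi_j$, $\eta^2v_j$ and the change of $H_{AB}$ each cost at most $C\eta^2\rho+o(\eta^2)$ per site, where $\rho$ refers to the adjacent end. All other contributions sum to $o(\eta)$. The new segment thus has energy at most $C\eta[\rho(\mathbf n)+\rho(\mathbf n')]+o(\eta)$.

Among the terms not contained in the segment, only two $B$ bonds and remainder terms near its ends or of range above $k$ can change. They change by $o(\eta)$.

The new state has energy at least $E_*$. Combining this with (18), (22), (24) and (26) gives

$$
\langle\!\langle1\rangle\!\rangle(E_*-\tilde E)+\tfrac c2\langle\!\langle\mathcal E_I\rangle\!\rangle\le C\eta\big(\langle Q_{\rm left}\rangle_\psi^{1/2}+\langle Q_{\rm right}\rangle_\psi^{1/2}\big)+o(\eta), \tag{27}
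$$

where $Q_{\rm left}$ and $Q_{\rm right}$ belong to the end blocks of $I$.

First use (27) with $3\ell$ in place of $\ell$ and the trivial bound $Q\le C$. Both terms on the left are nonnegative. With (25) we get $\eta k\sum_\alpha\langle Q_\alpha\rangle_\psi\le C$ for the blocks within distance $2\ell\xi$, where $C$ does not depend on $\ell$.

We can therefore choose good groups between $\ell\xi$ and $2\ell\xi$ with $\langle Q_{\rm left}\rangle_\psi,\langle Q_{\rm right}\rangle_\psi\le C/\ell$. A second use of (27) gives $E_*-\tilde E\le C\eta\,\ell^{-1/2}+o(\eta)$. Since $\ell$ is arbitrary, (21) follows. ∎

### C. Spiral order of species A in a weak field

Lemma 3 controls one short arc at a time. Summing it over the ring would produce an error proportional to $L$. Instead, we find a suitable arc by a binary search with weak measurements.

On an arc of length $N\ge\xi$, measure $s_I$ with the Kraus operators

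$$
\delta^{-1/2}\cos\frac{\pi(s_I-u)}{2\delta}\;\mathbf 1\big(|s_I-u|\le\delta\big),\qquad u\in\mathbb R .
$$

The reading $u$ differs from $s_I$ by at most $\delta$. By Fourier transformation, the average over readings acts as conjugation by $e^{i\omega s_I}$, with $\omega$ symmetrically distributed and of variance $\pi^2/(4\delta^2)$. The mean energy therefore rises by at most

$$
C\delta^{-2}\big\|[s_I,[s_I,H']]\big\|\le C_R\,\delta^{-2}\,h/N. \tag{28}
$$

Here we used that the $p_j$ inside $I$ commute with $s_I$. The boundary bonds contribute $O(N^{-2})$, and all other terms have size $O(h)$.

Take a ground state on the ring $L_*$, and cut the ring at any bond to form the first arc. While the current arc $I$ has length $N>2\xi$, proceed as follows.

1. Put $\delta=h^{1/4}(\xi/N)^{1/4}$.
2. Choose $O(1/\delta)$ subarcs of length $\lfloor N/2\rfloor$, including the leftmost and rightmost, with starting points at most $\delta N$ apart.
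3. Measure $s$ on $I$ and on these subarcs.
4. Pass to the subarc whose reading is closest to that of $I$.

The values of $s$ on the two extreme subarcs average to $s_I+O(1/N)$. Consecutive subarcs differ by $O(\delta)$. In every $S^x$ configuration, the selected subarc thus has $|s-s_I|\le C\delta$.

By (28), one stage costs at most $C_R\delta^{-3}h/N\le C_Rh^{1/4}\eta\,(\xi/N)^{1/4}$. Both the costs and the drifts form geometric series. The search ends on a random arc $I_0$ with $\xi\le|I_0|\le2\xi$ and $|s_{I_0}-m_x|\le Ch^{1/4}$. The mean final energy is at most $E_*+C_Rh^{1/4}\eta$, independently of $L$.

Apply (21) to each final state and average. The mean of $W_{I_0}$ is then $o(1)$. All measurements were diagonal in the $S^x$ basis, so they did not change the distribution of $m_x$. Repeating the argument for $y$, we find that the original ground state obeys

$$
\langle(2m_x^2-1)^2\rangle+\langle(2m_y^2-1)^2\rangle=o(1). \tag{29}
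$$

We next show that $L_*=L$. Let $\mathbf m_1,\mathbf m_2$ be the in-plane amplitudes of the two halves of the cut ring. They satisfy $\langle|\mathbf m_i|^2\rangle\le1+O(1/L)$. The full amplitude is $\frac12(\mathbf m_1+\mathbf m_2)+O(1/L)$.

If we cut in the middle instead, the full amplitude is $\frac12(\mathbf m_2+\mathsf O\mathbf m_1)+O(1/L)$, where $\mathsf O$ is the rotation by $-\pi L_*/2$. Equation (29) holds for both cuts. By the parallelogram law, $\mathbf m_1-\mathbf m_2$ and $\mathbf m_2-\mathsf O\mathbf m_1$ are both $o(1)$ in mean square. Since $\langle|\mathbf m_1|^2\rangle=1-o(1)$, this forces $\mathsf O=1$.

Hence $L_*=L$. Undoing $U$ changes $\mathbf m$ by at most $C_Rh$, so (29) proves (11).

For (12), average the ground state of $H$ over translations. This changes neither $\mathcal G(r)$ nor the quantities in (11) and (13). By (11), the average of $\langle p_{jl}\rangle$ over $l$ is $o(1)$ for each $j$. The second inequality in (3) then gives

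$$
\langle p_{jl}\rangle=o(1)\qquad\text{for all }j\ne l. \tag{30}
$$

Measure the direction $\mathbf n$ of any set $\Omega$ of $\lfloor\sqrt L\rfloor$ sites. By (15), $\int\langle M_\Omega\,\nu_j\rangle=o(1)$ for all $j\notin\Omega$. By (11) and (16), $n_z^2$ has mean $o(1)$. Choosing $\Omega$ to avoid $j$ and $l$, we get $\langle S_j^-S_l^+\rangle=\frac14+o(1)$ in the rotating frame. This is (12).

### D. Spiral order induced in species B

Keep the averaged ground state and the measurement on $\Omega$. Given the outcome $\mathbf n$, replace the state of chain $B$ by its ground state in the field $\frac J2(n_x,n_y,0)$. The mean of $H_A$ changes by $O(\sqrt L)$. By the estimates after (30), the new mean of $H_B+H_{AB}$ is at most $L[e_B(J)+|J|o(1)]$.

The variational principle gives the same bound in the ground state. Since $\langle H_B\rangle\ge Le_B(0)-O(1)$,

$$
\frac{\langle H_{AB}\rangle}L\le e_B(J)-e_B(0)+|J|o(1)=-\frac{|J|}4\big(\mu-o(1)\big).
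$$

By (30), we may replace each $\mathbf S_j$ in $H_{AB}$ by $\mathbf m/2$, at a cost $|J|o(1)$ per site. This proves the first inequality of (13). Cauchy–Schwarz then gives $\langle t_x^2+t_y^2\rangle\ge\mu^2-o(1)$. The second inequality follows from

$$
S_x^B(\tfrac\pi2)+S_y^B(\tfrac\pi2)\ge\frac L8\langle(t_x-it_y)(t_x+it_y)\rangle=\frac L8\langle t_x^2+t_y^2\rangle-O(1).
$$

To estimate $\mu$, use a conical product state of pitch $\pi/2$ and in-plane amplitude $x$. It gives

$$
4e_B(J)\le-K\Delta_B(1-x^2)-|J|x .
$$

We always have $4e_B(0)\ge-K(2+|\Delta_B|)$, and $4e_B(0)=-K\Delta_B$ when $\lambda_B\ge1$. This proves (14), and with it $\mu>0$ for $\lambda_B\ge1$.

For $\lambda_B<1$ we have $|\Delta_B|<1$. Work in the original frame, with $\mathbf u_j=(\cos\frac{\pi j}2,\sin\frac{\pi j}2,0)$, and set

$$
\mathcal X=\sum_j\mathbf u_j\cdot\mathbf T_j,\qquad\mathcal Y=\sum_jT_j^z\,\mathbf u_{j+1}\cdot(\mathbf T_{j-1}+\mathbf T_{j+1}).
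$$

Then $i[\mathcal X,\mathcal Y]=\sum_j(T^x_jT^x_{j+1}+T^y_jT^y_{j+1})$. Comparison with an in-plane polarized state shows that this has expectation at least $(1-|\Delta_B|)L/4$ in a ground state of $H_B$.

Apply $e^{i\omega\mathcal Y}$ to that ground state. It changes $\langle\mathcal X\rangle/L$ at first order in $\omega$, and $\langle H_B\rangle/L$ only by $O(\omega^2)$, uniformly in $L$. A small $\omega$ of suitable sign therefore lowers the energy density of $H_B+\frac J2\mathcal X$. (We may average the ground state over rotations about $z$, so that initially $\langle\mathcal X\rangle=0$.) Thus $e_B(J)<e_B(0)$, which completes (ii).

### E. Loss of locking outside the window

Suppose $|d|>\sqrt{10}/(2\pi)$. Consider an in-plane product state for $H'$ with angles $\theta(\eta j)$. Let $\theta$ pass between neighboring minima over a finite interval, in the direction for which $d\,\theta'\le0$. Prepare chain $B$ block by block in the ground state of the local field.

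By (4) and (5), one such wall has energy

$$
\eta\Big[\int\Big(\frac{\theta'^2}8+\frac5{64}\cos^22\theta\Big)dx-\frac{\pi|d|}8\Big]+o(\eta).
$$

The infimum of the integral is $2\sqrt{5/512}\int_{\pi/4}^{3\pi/4}|\cos2\theta|\,d\theta=\sqrt{10}/16$. The bracket is therefore negative for a suitable profile. Fill the ring with such walls, their number divisible by four. This shows that the ground energy of $H'$ is at most $-c\eta^2L$.

Suppose that (11) held along a sequence with $\varepsilon,h\to0$ and $L\to\infty$. Then (30), (15) and (16) would give $\langle Q_\alpha\rangle=o(1)$ for every block in the averaged ground state of $H'$. Repeat the proof of Lemma 2 on the whole ring. There are no end terms, and (20) is replaced by $v-w^2/(2\zeta)\ge-C\rho$, which holds throughout (2). The result is $\langle H'\rangle\ge-o(\eta^2)L$, a contradiction. This proves (iii). ∎

## IV. Summary

We have proved that the dual-species spin model has true long-range spiral order in one dimension. A weak transverse field generates the fourfold anisotropy $\frac5{64}h^4\cos^22\theta$, which locks the Raman-dressed species and breaks translation symmetry. Spin exchange passes the order to the flux-free species, whose structure factor then grows in proportion to $L$. The induced order occurs for both easy-plane and easy-axis anisotropy of that species, and its amplitude approaches saturation when $|J|$ dominates its own exchange. The induced spiral observed on finite chains in Ref. [4] thus exists in the thermodynamic limit, at the same flux $\phi=\pi/4$.

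The theorem concerns the effective spin model on rings, in the asymptotic regime (2). This regime has nonempty interior in the full six-dimensional parameter space, but it is narrow, and we have not evaluated $a_0$ or $h_0$. We make no claim about the larger couplings simulated in Ref. [4], the spectral gap, the $z$ order of species $B$, or the paramagnetic transition. The domain-wall argument uses mainly the proximity to an isotropic ferromagnet and the discreteness of the minima, so other commensurate pitches are a natural next case.
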